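\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Hn}{\mathscr{H}^n}
\newcommand{\E}{\mathscr{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[The strict Yamabe inequality on contact Riemannian manifolds]
{On the failure of the strict Yamabe inequality on contact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Wu and Wang states that the Yamabe invariant of a compact,
non-integrable contact Riemannian manifold is smaller than that of the Heisenberg
group. We show that this statement is false: equality holds for a family of
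homogeneous non-integrable structures on $S^7$. The original argument loses a
factor $2$ in the Yamabe functional, and this reverses the sign of the decisive
term in its asymptotic expansion. Using Darboux coordinates, we also give a short
proof of the corrected expansion in every dimension $2n+1\ge5$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Jerison and Lee \cite{JL1,JL2,JL3} approached the CR Yamabe problem by comparing
the Yamabe invariant $\lambda(M)$ with the invariant $\lambda(\Hn)$ of the
Heisenberg group. A minimizer exists as soon as $\lambda(M)<\lambda(\Hn)$. Tanno
\cite{T} extended the invariant to contact Riemannian manifolds, and the existence
criterion was extended in \cite{ACM,WW2}. The main theorem of Wu and Wang
\cite[Theorem 1.1]{WW} asserts that
\begin{equation}\label{claim}
M^{2n+1}\text{ compact},\quad n\ge2,\quad J\text{ not integrable}
\quad\Longrightarrow\quad\lambda(M)<\lambda(\Hn).
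\end{equation}
We do not give a simpler proof of \eqref{claim}, because \eqref{claim} is false.
The purpose of this paper is to prove this, and to derive by a short argument the
correct form of the expansion on which \eqref{claim} was based.

We keep the geometric conventions of \cite{WW}. Let $\theta$ be a contact form on
$M$ with Reeb field $T$, and put $HM=\ker\theta$. Exterior derivatives are
normalized by $2d\theta(X,Y)=X\theta(Y)-Y\theta(X)-\theta([X,Y])$. A {\it contact
Riemannian structure} consists of $\theta$, a metric $h$ on $HM$ and an
endomorphism $J$ of $HM$ with
\[
d\theta(X,Y)=h(X,JY),\qquad J^2=-1.
\]
These are extended to $TM$ by $h(T,\cdot)=\theta$ and $JT=0$. One calls $J$
{\it integrable} if the sections of its $i$-eigenbundle $T^{(1,0)}M$ are closed
under brackets. Let $\nabla$ be the Tanaka--Webster--Tanno (TWT) connection. The
{\it Tanno tensor} $Q=\nabla J$ vanishes exactly when $J$ is integrable \cite{T}.
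For an orthonormal frame $e_1,\dots,e_{2n}$ of $HM$, with repeated indices summed,
put
\begin{equation}\label{conv}
R=h(R(e_a,e_b)e_b,e_a),\qquad |du|_H^2=(e_au)(e_au),\qquad
|Q|^2=\sum_{a,b}|(\nabla_{e_a}J)e_b|^2 .
\end{equation}
Thus the {\it scalar curvature} $R$ is the full trace of the Ricci tensor.

A conformal transformation multiplies $\theta$ and $h|_{HM}$ by $u^{2/n}$, $u>0$.
If $\Delta_\theta$ is the nonnegative sub-Laplacian, the new scalar curvature
$\widehat R$ satisfies
\begin{equation}\label{law}
2p\,\Delta_\theta u+Ru=\widehat R\,u^{p-1},\qquad p=2+\frac2n .
\end{equation}
This law goes back to \cite{T}. Since its constant matters here, we prove it in
Appendix A. The conformally invariant {\it Yamabe functional} and the
{\it Yamabe invariant} are therefore
\begin{equation}\label{Y}
\mathscr Y_{\theta,h}(u)=
\frac{\int_M(2p|du|_H^2+Ru^2)\,dV_\theta}{(\int_M|u|^p\,dV_\theta)^{2/p}},
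\qquad \lambda(M)=\inf_{0\ne u\in C_0^\infty(M)}\mathscr Y_{\theta,h}(u),
\end{equation}
where $dV_\theta=|\theta\wedge d\theta^n|$. Our main result is the following.

\begin{theorem}\label{main}
There are $s_0>0$ and homogeneous contact Riemannian structures
$(\theta,h_s,J_s)$ on $S^7$, $0<s\le s_0$, such that $J_s$ is not integrable,
$R\equiv48$, and
\[
\lambda(S^7,\theta,h_s)=\lambda(\mathscr H^3).
\]
\end{theorem}

The functional printed in \cite[(1.4)]{WW} has $p$ in place of $2p$. The examples
disprove \eqref{claim} for that functional too.

\begin{corollary}\label{cor}
For $0<b\le2p$, define $\lambda_b$ by replacing the coefficient $2p$ in \eqref{Y}
by $b$. Then $\lambda_b(S^7,\theta,h_s)\ge\lambda_b(\mathscr H^3)$ for
$0<s\le s_0$.
\end{corollary}

Indeed, $\lambda_b\ge\frac b{2p}\lambda$ when $R\ge0$, with equality when $R=0$.

On $\Hn=\mathbb C^n\times\mathbb R$ the infimum is realized by the functions
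\[
\Phi^\varepsilon(x,t)=\varepsilon^n\big|\varepsilon^2+|x|^2+it\big|^{-n},
\qquad \Phi=\Phi^1
\]
(cf. \cite{JL2}). As in \cite{JL3,WW}, one transplants them to $M$ as
$f^\varepsilon=\psi\Phi^\varepsilon$, where $\psi$ is a cut-off function in a chart,
equal to $1$ near the origin. It turns out that the Tanno tensor {\it raises} the
value of the functional.

\begin{theorem}\label{exp}
Let $q$ be a point of a contact Riemannian manifold of dimension $2n+1\ge5$. In
the coordinates of Lemma \ref{darboux} centered at $q$,
\begin{equation}\label{expansion}
\mathscr Y_{\theta,h}(f^\varepsilon)=\lambda(\Hn)
\Big(1+\frac{|Q(q)|^2}{48(n-1)n(n+1)}\,\varepsilon^2\Big)+o(\varepsilon^2).
\end{equation}
\end{theorem}

The error in \cite{WW} can be located exactly. The coefficient $p$ is the right one
for Webster's scalar curvature, which is $R/2$ in the CR case. In \cite{WW} it is
combined with the conventions \eqref{conv} (see Section 2.1, the proof of
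Proposition 5.2, and the calculation of $c_2(n)$ there). The resulting functional
is not conformally invariant, although its invariance is used to normalize
$\theta$. In the proof of Theorem 5.1 of \cite{WW}, the volume, gradient and
curvature terms contribute
\[
-n(n-1)+(n+1)^2-6n=-(3n-1)
\]
times $\mathfrak Q\varepsilon^2/(12(n-1)n(n+1))$, where
$\mathfrak Q=|Q(q)|^2/2$. With the coefficient $2p$, the relative weight of the
curvature is halved, and the sum becomes
\[
-n(n-1)+(n+1)^2-3n=+1 .
\]
This agrees with \eqref{expansion}, as our $\varepsilon^2$ is twice the one in
\cite{WW}. None of the results of \cite{WW} is used below.

The closest earlier result is due to Cheng, Malchiodi and Yang \cite{CMY}. They
proved that Rossi's CR structures on $S^3$, when close to the standard one, have
Yamabe invariant $\lambda(\mathscr H^1)$. Our examples apply Rossi's deformation to
the fibers of the Hopf map $S^7\to S^4$, and the metrics belong to the homogeneous
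family studied by Ziller \cite{Z}. From \cite{CMY} we take the plan of arguing by
contradiction and treating concentrating and non-concentrating extremals
separately. The expansion around a nearest extremal is that of Bianchi and Egnell
\cite{BE}. Writing associated metrics as exponentials is classical
(cf. \cite{Bl}), and its use in Section 3 is modeled on Riemannian calculations such
as those of Brendle \cite{Br}. For related perturbations of integrable structures,
see \cite{ACMY,AP}.

In Section 2 we express $R$ in a frame and choose coordinates. In Section 3 we
expand the functional and prove Theorem \ref{exp}. The examples are constructed in
Section 4, and Theorem \ref{main} is proved in Section 5. Appendix A contains the
proof of \eqref{law}, and Appendix B sums two series. The analytic results that we
quote concern only the standard Heisenberg group and sphere. They are stated in
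Sections 2.3 and 4.2.

Our examples have constant scalar curvature, so they do not contradict the
solvability of the contact Riemannian Yamabe problem. They show that it cannot be
deduced from \eqref{claim}. We do not decide solvability in general, nor whether
\eqref{claim} also fails for each $n\ne3$.

\section{Construction of the Darboux coordinates}

\subsection{The scalar curvature of the TWT connection}
The TWT connection makes $\theta$, $T$ and $h$ parallel. Its torsion satisfies
$\tau(X,Y)=2d\theta(X,Y)T$ for horizontal $X,Y$, and $\tau_*=\tau(T,\cdot)$
anticommutes with $J$ (cf. \cite{T}). For an orthonormal frame of $HM$ write
\[
[e_a,e_b]=c_{abd}e_d-2J_{ab}T,\qquad J_{ab}=d\theta(e_a,e_b).
\]

\begin{lemma}
We have
\begin{equation}\label{R}
R=2e_a(c_{abb})-c_{abb}c_{add}-\tfrac14c_{abd}c_{abd}-\tfrac12c_{abd}c_{adb}
+2J_{ab}\,h([T,e_b],e_a).
\end{equation}
\end{lemma}

\begin{proof}
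The coefficients $\Gamma_{abd}=h(\nabla_{e_a}e_b,e_d)$ are skew in $b,d$, and
$\Gamma_{abd}-\Gamma_{bad}=c_{abd}$. Hence
\begin{equation}\label{Gamma}
\Gamma_{abd}=\tfrac12(c_{abd}-c_{bda}+c_{dab}),\qquad\Gamma_{bba}=c_{abb}.
\end{equation}
By the definition of curvature,
\[
R=e_a\Gamma_{bba}-e_b\Gamma_{aba}+\Gamma_{bbd}\Gamma_{ada}
-\Gamma_{abd}\Gamma_{bda}-c_{abd}\Gamma_{dba}+2J_{ab}h(\nabla_Te_b,e_a).
\]
By \eqref{Gamma}, the first three terms give the first two terms of \eqref{R}, and
the next two give the third and fourth. Finally
$\nabla_Te_b=[T,e_b]+\tau_*e_b$, and $\operatorname{tr}(J\tau_*)=0$.
\end{proof}

The same calculation shows that, for an orthonormal frame of a Riemannian
manifold, the first four terms of \eqref{R} give the Riemannian scalar curvature.

\subsection{Deformations of the Heisenberg group}
Identify $\mathbb C^n$ with $\mathbb R^{2n}$, with Euclidean product
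$\langle\cdot,\cdot\rangle$, and let $J_0$ be multiplication by $i$. The group law
of $\Hn$ is $(x,t)(x',t')=(x+x',t+t'+2\langle J_0x,x'\rangle)$, and its dilations
are $\delta_\varepsilon(x,t)=(\varepsilon x,\varepsilon^2t)$. Put
\[
\Theta=\tfrac12dt-\langle J_0x,dx\rangle,\qquad
X_a=\partial_{x_a}+2(J_0x)_a\partial_t,\qquad D=(X_1,\dots,X_{2n}).
\]
We identify $\ker\Theta$ with $\mathbb R^{2n}$ by the left invariant frame $X_a$.
Then $d\Theta(v,w)=\langle v,J_0w\rangle$. The contact Riemannian structures with
contact form $\Theta$ are exactly
\[
h_B(v,w)=\langle e^{-B}v,w\rangle,\qquad J=e^BJ_0,
\]
where $B$ is a smooth field of symmetric matrices anticommuting with $J_0$. The
last condition is equivalent to $J^2=-1$. We call such a $B$ a {\it deformation}.
It is trace-free. We write $B_{ab,d}=X_dB_{ab}$.

With $F=e^{B/2}$, the frame $e_a=F_{ab}X_b$ is orthonormal for $h_B$, and in it $J$
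has the constant matrix $J_0$. As $[X_a,X_b]$ is vertical,
$c_{abd}=(e_aF_{bl}-e_bF_{al})(F^{-1})_{ld}$. Since $\det F=1$, we get, for
bounded $B$,
\begin{equation}\label{c}
c_{abb}=-X_bF_{ab},\qquad c_{abd}=\tfrac12(B_{bd,a}-B_{ad,b})+O(|B||DB|).
\end{equation}

A deformation $L=L(x)$ is called {\it normal} if it is real linear in $x$ and
$\langle L(x)x,x\rangle\equiv0$.

\begin{lemma}\label{normal}
If $L$ is normal, then $\langle L(x)v,w\rangle=\re\ell(v,w,x)$ for a complex
trilinear form $\ell$ with $\ell(x,x,x)\equiv0$. Moreover,
\begin{equation}\label{L}
L_{ab,b}=0,\qquad L_{ab,d}L_{ad,b}=-\tfrac12|DL|^2 .
\end{equation}
\end{lemma}

\begin{proof}
A symmetric matrix anticommuting with $J_0$ is the real part of a symmetric complex
bilinear form. So $\langle L(x)v,w\rangle=\re(\ell(v,w,x)+\ell'(v,w,\bar x))$ with
$\ell,\ell'$ complex trilinear and symmetric in $v,w$. Put $v=w=x$ and compare
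bidegrees to get $\ell(x,x,x)=0$ and $\ell'=0$. Polarization of
$\langle L(x)x,x\rangle=0$ gives $L_{ab,d}+L_{bd,a}+L_{da,b}=0$. Contracting this
with $\delta_{bd}$ and with $L_{ab,d}$ gives \eqref{L}.
\end{proof}

\begin{lemma}\label{darboux}
Near any point $q$ of a contact Riemannian manifold there are coordinates centered
at $q$ in which $\theta=\Theta$, $h=h_B$ and $B=L(x)+O(|x|^2+|t|)$ with $L$
normal. In such coordinates $|Q(q)|^2=3|DL|^2$.
\end{lemma}

\begin{proof}
Darboux's theorem and a linear symplectic change of $x$ give $\theta=\Theta$ and
$B(0)=0$. Let $\varphi$ be a real cubic form. The time-one map
$\phi(x)=x+J_0\operatorname{grad}\varphi+O(|x|^3)$ of its Hamiltonian flow is
symplectic near $0$. So it lifts to a map $(\phi(x),t+g(x))$ preserving $\Theta$,
with $g=O(|x|^3)$. Pulling back $h_B$ by this map adds $4\,d\varphi_x(J_0x)$ to the
cubic form $\langle L(x)x,x\rangle$. On cubic forms, the operator
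$\varphi\mapsto d\varphi_x(J_0x)$ has eigenvalues $\pm i,\pm3i$. It is therefore
invertible, and we can make $L$ normal.

By \eqref{Gamma} and \eqref{c}, $\Gamma_{abd}(q)=\frac12(L_{ab,d}-L_{ad,b})$. By
Lemma \ref{normal}, for each $a$ this matrix anticommutes with $J_0$. Its
commutator with $J_0$ represents $\nabla_{e_a}J$ up to sign. So
$|Q(q)|^2=4\Gamma_{abd}(q)\Gamma_{abd}(q)=3|DL|^2$ by \eqref{L}.
\end{proof}

\subsection{The Sobolev inequality on the Heisenberg group}
Let $R_B$ be the scalar curvature of $(\Theta,h_B)$, and put
\[
E_B(u,w)=\int_{\Hn}\big(2p\langle e^BDu,Dw\rangle+R_Buw\big)\,dV_\Theta,
\qquad E_B(u)=E_B(u,u).
\]
Let $\mathscr M$ be the set of real multiples of left translates of the functions
$\Phi^\varepsilon$.

\begin{theorem}[Jerison--Lee \cite{JL2}, Loiudice \cite{Lo}]\label{stab}
We have $E_0(U)=\lambda(\Hn)\|U\|_p^2$ for $U\in\mathscr M$. There is
$\kappa=\kappa(n)>0$ such that
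\[
E_0(u)-\lambda(\Hn)\|u\|_p^2\ge\kappa\inf_{U\in\mathscr M}E_0(u-U)
\]
for all real $u$ in the completion of $C_0^\infty(\Hn)$ in the norm $E_0^{1/2}$.
\end{theorem}

The translates of the $\Phi^\varepsilon$ are distinct, have the same norm, and tend
weakly to $0$ when their parameters leave every compact subset of
$\Hn\times(0,\infty)$. Hence the infimum is attained, at what we call a
{\it nearest extremal}. For the same reason, if elements of $\mathscr M$ converge
to $\Phi$ in norm, then their parameters converge to those of $\Phi$.

\section{The asymptotic expansion of the curvature and the Yamabe functional}

\subsection{The expansion of the scalar curvature}

\begin{lemma}\label{RB}
For a bounded deformation $B$,
\[
R_B=-X_aX_bB_{ab}-\tfrac14|DB|^2-\tfrac12B_{ab,b}B_{ad,d}
+O\big(|B|(|D^2B|+|DB|^2)\big).
\]
The implied constant depends only on $n$ and a bound for $|B|$.
\end{lemma}

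\begin{proof}
Put $\alpha=|DB|^2$, $\beta=B_{ab,d}B_{ad,b}$ and $\gamma=B_{ab,b}B_{ad,d}$. Use
\eqref{c} and $F=1+\frac12B+\frac18B^2+\cdots$. Up to the stated error, the first
four terms of \eqref{R} are
\[
-X_aX_bB_{ab}-\tfrac14(\beta+\gamma),\qquad-\tfrac14\gamma,\qquad
-\tfrac18(\alpha-\beta),\qquad-\tfrac18(\alpha-\beta).
\]
In the last term, $h([T,e_b],e_a)=\frac12TB_{ab}+O(|B||TB|)$. Since $J_{ab}$ is
skew and $|TB|\le C|D^2B|$, this term belongs to the error.
\end{proof}

\subsection{Some identities for the extremal}
Put
\[
\sigma=|x|^2+it,\qquad N=|1+\sigma|^2,\qquad\rho=N^{1/4}.
\]
Then $\rho$ is comparable to $1+|x|+|t|^{1/2}$, $\Phi=N^{-n/2}$, and
$D^j\Phi=O(\rho^{-2n-j})$. Differentiation gives
\begin{equation}\label{DN}
\begin{gathered}
DN=4(1+\sigma)x,\qquad D\Phi=-2nN^{-n/2-1}(1+\sigma)x,\\
\tfrac12(X_aX_b+X_bX_a)N=4(1+|x|^2)\delta_{ab}+8x_ax_b+8(J_0x)_a(J_0x)_b .
\end{gathered}
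\end{equation}
So $B_{ab}X_aX_bN=0$ for every deformation $B$. Consequently
\begin{equation}\label{key}
\begin{aligned}
B_{ab}X_aX_bN^{-m}&=m(m+1)N^{-m-2}\langle B\,DN,DN\rangle,\\
B_{ab}X_aX_b(\Phi^2)&=2p\langle B\,D\Phi,D\Phi\rangle,
\end{aligned}
\end{equation}
the second line being the case $m=n$ of the first.

Let $n\ge2$ and $I=\int\Phi^2\,dV_\Theta<\infty$. The substitution
$t=(1+|x|^2)t'$ shows that $\int|x|^{2j}N^{-m}$ is a dimensional constant times the
product of Beta functions $\mathrm B(\frac12,m-\frac12)\,\mathrm B(n+j,2m-1-n-j)$.
Hence
\begin{equation}\label{int}
\int\frac{|x|^2}{N^{n+1}}=\frac{n-1}{4n}I,\qquad
\int\frac{|x|^4}{N^{n+1}}=\frac{n+1}{4n}I,\qquad E_0(\Phi)=4(n^2-1)I .
\end{equation}

\subsection{The expansion of the Yamabe functional}
Call a smooth function $w$ {\it admissible} if $w=O(\rho^{-2n})$ and
$Dw=O(\rho^{-2n-1})$. Each deformation $B$ for which we use $E_B$ satisfies
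$D^jB=O(\rho^{-j})$ for $j\le2$, so that $R_B=O(\rho^{-2})$. For admissible $w$, the
integral $E_B(w)$ then converges absolutely, and it is the limit of the energies of
the usual cut-offs of $w$ at infinity. The same cut-offs justify the integrations by
parts below.

\begin{proposition}\label{conc}
Let $n\ge2$. Consider a sequence of numbers $s\in(0,1]$, positive numbers
$\varepsilon\to0$ and deformations $B$ such that, with a fixed $C$,
\begin{equation}\label{hyp}
|B|\le Cs\min(1,\varepsilon\rho),\qquad
|D^jB|\le Cs\min(\varepsilon,\rho^{-1})^j\quad(j=1,2).
\end{equation}
Put $\eta=s\varepsilon$, and suppose that $B/\eta\to L$ in $C^2_{\rm loc}$ with $L$
normal. Then $G=E_B-E_0$ satisfies
\begin{align}
G(\Phi,\Phi)&=\Big(\frac{|DL|^2}{16n(n^2-1)}E_0(\Phi)+o(1)\Big)\eta^2,\label{G1}\\
|G(\Phi,w)|&\le o(\eta)\|w\|_p\quad\text{uniformly for admissible }w.\label{G2}
\end{align}
\end{proposition}

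\begin{proof}
By \eqref{key} and two integrations by parts, the terms linear in $B$ cancel
exactly:
\[
G(\Phi,\Phi)=\int2p\big\langle(e^B-1-B)D\Phi,D\Phi\big\rangle
+(R_B+X_aX_bB_{ab})\Phi^2 .
\]
By \eqref{hyp} and Lemma \ref{RB}, the integrand is $O(\eta^2\rho^{-4n})$, and
$\rho^{-4n}$ is integrable because $4n>2n+2$. Dominated convergence and
$L_{ab,b}=0$ give
\[
\eta^{-2}G(\Phi,\Phi)\longrightarrow\int p|L\,D\Phi|^2-\tfrac14|DL|^2\Phi^2 .
\]
The matrix $L(x)$ is complex antilinear, so
$p|L\,D\Phi|^2=8n(n+1)N^{-n-1}|L(x)x|^2$ by \eqref{DN}. By \eqref{L}, the mean of
$|L(x)x|^2$ over $|x|=1$ is
\[
\frac{L_{ab,d}L_{ab,d}+L_{ab,d}L_{ad,b}+L_{ab,b}L_{ad,d}}{2n(2n+2)}
=\frac{|DL|^2}{8n(n+1)} .
\]
So by \eqref{int} the limit is $(\frac{n+1}{4n}-\frac14)|DL|^2I=\frac1{4n}|DL|^2I$.
This is \eqref{G1}.

Next, $G(\Phi,w)=\int\Omega w$, where
$\Omega=-2pX_a\big((e^B-1)_{ab}X_b\Phi\big)+R_B\Phi$. We have
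$|\Omega|\le C\eta\rho^{-2n-1}$. The function $\rho^{-2n-1}$ lies in $L^{p'}$,
$p'=\frac{2n+2}{n+2}$, because $n\ge2$. Pointwise,
$\Omega/\eta\to-2pL_{ab}X_aX_b\Phi$. By \eqref{key} this limit is a multiple of
$\langle L(x)DN,DN\rangle$, which is zero by Lemma \ref{normal} since
$DN\in\mathbb Cx$. Thus $\|\Omega\|_{p'}=o(\eta)$, and \eqref{G2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
Cut off the deformation $B$ of Lemma \ref{darboux} outside the support of $\psi$, and
extend it by zero to $\Hn$. Replacing $f^\varepsilon$ by $\Phi^\varepsilon$ changes
the functional by $O(\varepsilon^{2n})$. By scaling,
$E_B(\Phi^\varepsilon)=E_{B\circ\delta_\varepsilon}(\Phi)$ and
$\|\Phi^\varepsilon\|_p=\|\Phi\|_p$. Now apply \eqref{G1} to
$B\circ\delta_\varepsilon$ with $s=1$, and use $|Q(q)|^2=3|DL|^2$.
\end{proof}

\section{The non-integrable structures on the sphere}

\subsection{The structures and their scalar curvature}
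On $\mathbb C^4$ put $\mathbf jz=(-\bar z_2,\bar z_1,-\bar z_4,\bar z_3)$. The
standard structure of the unit sphere $S^7$ consists of
$\theta=-\langle iz,dz\rangle$, the round metric and $J_0=i$. The orthonormal fields
\[
T=-iz,\qquad\xi_2=\mathbf jz,\qquad\xi_3=i\mathbf jz
\]
span the fibers of the Hopf map, a Riemannian submersion onto the sphere $S^4$ of
radius $\frac12$. Let $\mathcal V$ be their orthogonal complement. With
\begin{gather*}
Z=\bar z_1\partial_{z_2}-\bar z_2\partial_{z_1}
+\bar z_3\partial_{z_4}-\bar z_4\partial_{z_3},\\
\omega=z_1dz_2-z_2dz_1+z_3dz_4-z_4dz_3,
\end{gather*}
we have $\xi_2=Z+\bar Z$, $\xi_3=i(Z-\bar Z)$, $\omega(Z)=1$ and
$\omega|_{\mathcal V}=0$. Define a symmetric endomorphism $A$ of $\ker\theta$ by
\[
A\xi_2=\xi_2,\quad A\xi_3=-\xi_3,\quad A|_{\mathcal V}=0,
\qquad\text{that is,}\quad\langle AX,X\rangle=\re\,\omega(X)^2 .
\]
It anticommutes with $J_0$. Therefore
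\[
h_s=\langle e^{-sA}\cdot,\cdot\rangle,\qquad J_s=e^{sA}J_0
\]
is a contact Riemannian structure with contact form $\theta$. It is invariant under
the group $Sp(2)$ of unitary maps commuting with $\mathbf j$, which is transitive on
$S^7$.

\begin{proposition}\label{48}
The scalar curvature of $(\theta,h_s)$ is $48$ for every $s$. If $s\ne0$, then $J_s$
is not integrable.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_4$ be the lifts to $\mathcal V$ of a local orthonormal frame of
$S^4$. They commute with $T,\xi_2,\xi_3$. Together with $e_5=e^{s/2}\xi_2$ and
$e_6=e^{-s/2}\xi_3$ they form an orthonormal frame for $h_s$. The quaternion
relations give
\[
[e_5,e_6]=2T,\qquad[T,e_5]=2e^se_6,\qquad[T,e_6]=-2e^{-s}e_5 .
\]
So $c_{abd}=0$ unless $a,b\le4$. For $a,b,d\le4$ these are the structure functions
of the frame of $S^4$, and they contribute its scalar curvature $48$ to \eqref{R}.
The remaining ones are
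\[
c_{ab5}=2e^{-s/2}\langle e_a,\mathbf je_b\rangle,\qquad
c_{ab6}=2e^{s/2}\langle e_a,i\mathbf je_b\rangle .
\]
They enter only the third term of \eqref{R}, where they contribute
$-4(e^{-s}+e^s)$. Since $J_{56}=-1$, the last term of \eqref{R} is
$4(e^{-s}+e^s)$. Hence $R=48$.

The $i$-eigenbundle of $J_s$ is spanned by $\mathcal V^{(1,0)}$ and
$\cosh(s/2)Z+\sinh(s/2)\bar Z$. So $\bar\omega=\tanh(s/2)\,\omega$ on it. Let
$W_1,W_2$ be a frame of $\mathcal V^{(1,0)}$ near $(1,0,0,0)$. Then
$\bar\omega([W_1,W_2])=0$, because $J_0$ is integrable. At $(1,0,0,0)$ we have
$\mathcal V=\{0\}\times\mathbb C^2$, and so
$\omega([W_1,W_2])=-2d\omega(W_1,W_2)\ne0$. Thus $[W_1,W_2]$ leaves the eigenbundle
if $s\ne0$.
\end{proof}

From now on $n=3$ and $p=8/3$. Integrals and norms on $S^7$ refer to the rotation
invariant probability measure. Since $48/2p=9$, the functional
$\mathscr Y_{\theta,h_s}(u)$ is a fixed positive multiple of $\E_s(u)/\|u\|_p^2$,
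where $\E_s(u)=\int(|du|_H^2+9u^2)$ and the norm is that of $h_s$. For real $u$ we
have $\xi_2u-i\xi_3u=2Zu$, and so
\begin{equation}\label{Es}
\E_s(u)=\E_0(u)+4(\cosh s-1)\int|Zu|^2+4\sinh s\,\re\int(Zu)^2 .
\end{equation}
Also $\E_s\ge e^{-s}\E_0$ for $s\ge0$.

\subsection{The Cayley transform}
Let $y=(y_1,y_2,y_3)$ be the complex coordinates of $x\in\mathbb C^3$. The map
\[
\mathcal C(x,t)=\frac{(1-\sigma,2y)}{1+\sigma}
\]
is a CR diffeomorphism of $\mathscr H^3$ onto the standard sphere minus a point, with
$\mathcal C^*\theta=4N^{-1}\Theta=(8\Phi)^{2/3}\Theta$. We again write $A$ for the
pull-back of the endomorphism $A$. Then $\mathcal C^*(\theta,h_s)$ is conformal to
$(\Theta,h_{sA})$. For $u\in C^\infty(S^7)$ the function
$\tilde u=8\Phi\cdot(u\circ\mathcal C)$ is admissible. By \eqref{law} and a cut-off
at the missing point,
\begin{equation}\label{cayley}
E_{sA}(\tilde u)=C_1\E_s(u),\qquad\|\tilde u\|_p^2=C_2\|u\|_p^2,
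\end{equation}
with absolute constants $C_1,C_2>0$. Taking $s=0$ and $u=1$ gives
$\lambda(\mathscr H^3)=9C_1/C_2$.

We recall two facts about the standard sphere (cf. \cite{Fo,FL,JL2}). First,
$\tilde u\in\mathscr M$ exactly when $u$ is a multiple of
\[
U_\nu=(1-|\nu|^2)^{3/2}|1-\bar\nu\cdot z|^{-3},\qquad\nu\in\mathbb C^4,\ |\nu|<1.
\]
Second, $L^2(S^7)$ is the orthogonal sum of the spaces $\mathcal H_{j,k}$ of
harmonic polynomials of bidegree $(j,k)$, and the operator of the form $\E_0$ acts on
$\mathcal H_{j,k}$ as $(2j+3)(2k+3)$.

\begin{lemma}\label{A}
On $\mathscr H^3$ we have $D^jA=O(\rho^{-j})$ for all $j\ge0$. Near the origin,
$A=A(0)+L(x)+O(|x|^2+|t|)$, where $L$ is normal and $L\ne0$.
\end{lemma}

\begin{proof}
On $\ker\Theta$ we have $d\sigma=2\bar y\cdot dy$. Therefore
$\mathcal C^*\omega=2(1+\sigma)^{-2}\omega'$ there, with
\[
\omega'=(1-\sigma)dy_1+2y_1\,\bar y\cdot dy+2(y_2dy_3-y_3dy_2).
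\]
The round metric pulls back to $4N^{-1}\langle\cdot,\cdot\rangle$ on $\ker\Theta$,
so
\[
\langle Av,v\rangle=\re\Big(\frac{1+\bar\sigma}{(1+\sigma)^3}\,\omega'(v)^2\Big).
\]
The numerator has degree at most $6$ when $t$ is given degree $2$, and
$|1+\sigma|^3=\rho^6$. This gives the bounds. The linear term at the origin is
\[
\langle L(x)v,v\rangle=4\re\big(v_1(y_2v_3-y_3v_2)\big),\qquad v\in\mathbb C^3,
\]
which vanishes for $v=y$.
\end{proof}

\section{The proof of the main theorem}

\subsection{Reduction to a neighborhood of the extremals}
We have $\E_s(1)=9$. By Proposition \ref{48} and \eqref{cayley}, Theorem \ref{main}
therefore follows from the next statement.

\begin{theorem}\label{sob}
If $s>0$ is small enough, then $\E_s(u)\ge9\|u\|_p^2$ for all real
$u\in C^\infty(S^7)$.
\end{theorem}

Suppose that this is false. Then there are a sequence $s\to0^+$ and functions $u$
with
\begin{equation}\label{contra}
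\E_s(u)<9\|u\|_p^2 .
\end{equation}
We omit the index of the sequence. Since $\E_s\ge e^{-s}\E_0$, we get
$\E_0(u)-9\|u\|_p^2\le s\,\E_0(u)$. Apply Theorem \ref{stab} through
\eqref{cayley}. After multiplying $u$ by a constant and composing it with an element
of $Sp(2)$, we have
\[
u=U+w,\qquad U=U_{(r,0,0,0)},\quad0\le r<1,\qquad\E_0(w)\to0,
\]
where $U$ is a nearest extremal to $u$. Passing to a subsequence, we may assume that
$r$ converges. We reach a contradiction whether its limit is less than $1$ or equal
to $1$.

\subsection{The non-concentrating case}
Suppose that $\lim r<1$. The CR involution $\zeta=g(z)$ of $S^7$ given by
\[
\zeta_1=\frac{r-z_1}{1-rz_1},\qquad
\zeta_j=-\frac{\sqrt{1-r^2}\,z_j}{1-rz_1}\quad(j=2,3,4)
\]
satisfies $g^*\theta=U^{2/3}\theta$ and $(1-rz_1)(1-r\zeta_1)=1-r^2$. Its Jacobian is
$U^{8/3}$. The map $v\mapsto U\cdot(v\circ g)$ preserves $\E_0$, the $L^p$ norm and
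the set of extremals. Write $w=U\cdot(v\circ g)$. Then $1$ is a nearest extremal to
$1+v$. So $v$ is orthogonal to the tangent space of the set of extremals at $1$, and
hence to $\mathcal H_{0,0}\oplus\mathcal H_{1,0}\oplus\mathcal H_{0,1}$. Put
\[
K=\E_0(v)-15\int v^2=\int vPv,\qquad P|_{\mathcal H_{j,k}}=(2j+3)(2k+3)-15 .
\]
Since $(2j+3)(2k+3)\ge21$ for $j+k\ge2$, we have $K\ge\frac27\E_0(w)$. The
inequality $|1+v|^p\le1+pv+\frac12p(p-1)v^2+C|v|^p$ gives
$\|1+v\|_p^2\le1+\frac53\int v^2+C\|v\|_p^p$. Therefore
\begin{equation}\label{BE}
\E_0(u)-9\|u\|_p^2\ge(1-o(1))K .
\end{equation}

We turn to the other terms of \eqref{Es}. Since $Z$ annihilates each $\bar z_j$,
\[
ZU=-\frac32\,\frac{r\bar z_2}{1-rz_1}\,U,\qquad
Z^2U=\frac{15}4\,\frac{r^2\bar z_2^2}{(1-rz_1)^2}\,U .
\]
Rotating $z_2$ shows that $\int(ZU)^2=0$. The field $Z$ is divergence free.
Changing variables from $z$ to $\zeta$, we obtain
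\begin{equation}\label{mf}
\begin{gathered}
m(r):=2\int|ZU|^2=\frac92r^2\int\frac{|\zeta_2|^2}{|1-r\zeta_1|^2},\\
\int ZU\,Zw=-\int w\,Z^2U=-\frac{15}4r^2\int v\,\overline{f_r},\qquad
f_r=\frac{\zeta_2^2(1-r\bar\zeta_1)}{(1-r\zeta_1)^3}.
\end{gathered}
\end{equation}
Moreover, $\|Zu\|_2^2\ge(1-s)\|ZU\|_2^2-s^{-1}\|Zw\|_2^2$ and $\|Zw\|_2^2\le CK$. So
\eqref{Es} and \eqref{BE} give
\begin{equation}\label{lower}
\E_s(u)-9\|u\|_p^2\ge(1-o(1))\big(K+s^2m(r)\big)-30r^2\sinh s\int v\re f_r .
\end{equation}
The following lemma is proved in Appendix B.

\begin{lemma}\label{series}
For $0\le r<1$, the function $f_r$ has no components in $\mathcal H_{j,k}$ with
$j+k\le1$, and
\[
m(r)\ge\frac32r^3,\qquad\int(\re f_r)\,P^{-1}(\re f_r)=\frac{5-r^2}{600}.
\]
\end{lemma}

By the lemma and the Cauchy--Schwarz inequality,
\[
\Big(30r^2\int v\re f_r\Big)^2\le\frac32r^4(5-r^2)K\le r(5-r^2)\,m(r)K .
\]
Since $2s\sqrt{m(r)K}\le K+s^2m(r)$, the estimate \eqref{lower} yields
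\[
\E_s(u)-9\|u\|_p^2\ge\Big(1-\tfrac12\sqrt{r(5-r^2)}-o(1)\Big)\big(K+s^2m(r)\big).
\]
The function $r(5-r^2)$ increases strictly from $0$ to $4$ on $[0,1]$. As
$\lim r<1$, the right side is eventually nonnegative. This contradicts
\eqref{contra}.

\subsection{The concentrating case}
Suppose that $r\to1$. Put $\varepsilon^2=(1-r)/(1+r)$, so that
$\tilde U=8\Phi^\varepsilon$. We rescale, and at the same time remove the constant
term $A(0)$ by a linear map. The matrix $S=e^{sA(0)/2}$ is symplectic, so
\[
\Psi(x,t)=(\varepsilon Sx,\varepsilon^2t)
\]
satisfies $\Psi^*\Theta=\varepsilon^2\Theta$. As $S\to1$ and $\E_0(w)\to0$, the
functions $\frac18\varepsilon^3\,\tilde u\circ\Psi$ converge to $\Phi$ in the norm
$E_0^{1/2}$. By Section 2.3, their nearest extremals are multiples of
$\Phi\circ\chi^{-1}$, where $\chi$ is composed of a left translation and a dilation,
both tending to the identity. Put $\phi=\Psi\circ\chi$. A constant multiple of
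$\tilde u\circ\phi$ then has the form
\[
\hat u=\Phi+\hat w,
\]
where $\hat w$ is admissible and $\Phi$ is a nearest extremal to $\hat u$.

The pull-back of $(\Theta,h_{sA})$ by $\phi$ is a constant multiple of
$(\Theta,h_B)$, where
\[
e^B=S^{-1}e^{sA\circ\phi}S^{-1}.
\]
So \eqref{contra} and \eqref{cayley} give
\begin{equation}\label{contra2}
E_B(\hat u)<\lambda(\mathscr H^3)\|\hat u\|_p^2 .
\end{equation}
They also transport the inequality $\E_s\ge e^{-s}\E_0$: by \eqref{cayley} we have
$E_{sA}\ge e^{-s}E_0$ on $C_0^\infty(\mathscr H^3)$, and hence on admissible
functions. The eigenvalues of $S^2$ lie in $[e^{-s},e^s]$, so
\begin{equation}\label{G3}
E_B(\hat w)\ge e^{-2s}E_0(\hat w).
\end{equation}

Let us check the hypotheses of Proposition \ref{conc}. Put $Y=A\circ\phi-A(0)$. The
function $\rho\circ\phi$ is uniformly comparable to $\max(1,\varepsilon\rho)$. So
Lemma \ref{A} gives
\[
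|Y|\le C\min(1,\varepsilon\rho),\qquad
|D^jY|\le C\min(\varepsilon,\rho^{-1})^j\quad(j=1,2),
\]
and $Y/\varepsilon\to L$ in $C^2_{\rm loc}$. For small $|s|$ and bounded $Y$, the
matrix
\[
B=\log\big(e^{-sA(0)/2}e^{s(A(0)+Y)}e^{-sA(0)/2}\big)
\]
is a smooth function of $(s,Y)$. It vanishes for $s=0$ and for $Y=0$, and its
$s$-derivative at $s=0$ is $Y$. Hence $B=sY+s^2\Xi(s,Y)$ with $\Xi$ smooth and
$\Xi(s,0)=0$. By the chain rule, $\Xi(s,Y)$ obeys the same bounds as $Y$. Thus
\eqref{hyp} holds, and $B/\eta\to L$ in $C^2_{\rm loc}$ for $\eta=s\varepsilon$.

Now combine Theorem \ref{stab} with \eqref{G1}, \eqref{G2} and \eqref{G3}. Since
$L\ne0$, there is $c>0$ such that
\begin{align*}
E_B(\hat u)-\lambda(\mathscr H^3)\|\hat u\|_p^2
&\ge\kappa E_0(\hat w)+G(\Phi,\Phi)+2G(\Phi,\hat w)+G(\hat w,\hat w)\\
&\ge(\kappa-2s)E_0(\hat w)+c\eta^2-o(\eta)E_0(\hat w)^{1/2}.
\end{align*}
The right side is eventually positive, which contradicts \eqref{contra2}. This
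proves Theorem \ref{sob}, and with it Theorem \ref{main}. \qed

\begin{remark}
The two cases provide a check on each other. Minimizing the main part of
\eqref{lower} over $v$ gives $s^2\big(m(r)-\frac38r^4(5-r^2)\big)$. By \eqref{m}, this
is asymptotic to $\frac38(1-r^2)s^2\sim\frac32\eta^2$ as $r\to1$. Relative to
$\E_0(U)=9$, it is an increase of $\eta^2/6$. The deformation $L$ of Lemma \ref{A}
has $|DL|^2=64$, so \eqref{G1} also gives $64\eta^2/384=\eta^2/6$.
\end{remark}

\appendix
\section{The transformation formula of the scalar curvature}

We prove \eqref{law} at a point $q$. Choose an orthonormal frame with
$\nabla e_a=0$ at $q$, so that $c_{abd}(q)=0$. As $d\theta$ is closed,
$e_aJ_{bd}+e_bJ_{da}+e_dJ_{ab}=0$ at $q$. Contracting with $J_{bd}$ and using
$J^2=-1$ gives $e_bJ_{ab}=0$ at $q$.

Let $\widehat\theta=e^{2f}\theta$, $\widehat e_a=e^{-f}e_a$ and $f_a=e_af$. The new
Reeb field is $\widehat T=e^{-2f}(T+V_ae_a)$, where $V_aJ_{ab}=f_b$. We have
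$\widehat J_{ab}=J_{ab}$ and
\[
e^f\widehat c_{abd}=c_{abd}+k_{abd},\qquad
k_{abd}=-f_a\delta_{bd}+f_b\delta_{ad}+2J_{ab}V_d .
\]
Using $J_{ab}V_b=-f_a$, we find
\begin{gather*}
k_{abb}=-(2n+1)f_a,\\
k_{abd}k_{abd}=(12n+6)|df|_H^2,\qquad k_{abd}k_{adb}=(2n+7)|df|_H^2 .
\end{gather*}
At $q$, modulo $e_b$ and $\widehat T$,
\[
e^{3f}[\widehat T,\widehat e_b]\equiv[T,e_b]+(2f_bV_a-e_bV_a)e_a .
\]
So, apart from the factor $e^{-2f}$, the last term of \eqref{R} increases by
$4|df|_H^2-2e_bf_b$. Since $\Delta_\theta f=-e_af_a$ at $q$, formula \eqref{R} gives
\begin{align*}
e^{2f}\widehat R-R&=2(2n+1)\big(\Delta_\theta f+|df|_H^2\big)+2\Delta_\theta f\\
&\quad+\Big(-(2n+1)^2-\frac{12n+6}4-\frac{2n+7}2+4\Big)|df|_H^2\\
&=4(n+1)\big(\Delta_\theta f-n|df|_H^2\big).
\end{align*}
For $u=e^{nf}$ the last expression is $2p\,u^{-1}\Delta_\theta u$. This is
\eqref{law}.

\section{The calculation of two series}

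We prove Lemma \ref{series}, using
$\int|\zeta_1|^{2k}|\zeta_2|^{2l}=6\,k!\,l!/(k+l+3)!$.

\subsection{The estimate of $m(r)$}
Expanding $(1-r\zeta_1)^{-1}$ in \eqref{mf} gives
\begin{equation}\label{m}
m(r)=\frac32\sum_{k\ge1}\pi_kr^{2k},\qquad\pi_k=\frac{18}{k(k+1)(k+2)(k+3)} .
\end{equation}
The sums $\sum\pi_k=1$ and $\sum k\pi_k=\frac32$ telescope. Jensen's inequality now
gives $m(r)\ge\frac32r^3$.

\subsection{The calculation of the integral involving $P^{-1}$}
Put
\[
a_k=\zeta_1^k\zeta_2^2\in\mathcal H_{k+2,0},\qquad
b_k=\bar\zeta_1a_k-\frac k{k+5}|\zeta|^2a_{k-1}\in\mathcal H_{k+2,1},
\]
with $a_{-1}=0$. Then $Pa_k=6(k+1)a_k$, $Pb_k=10(k+2)b_k$, and
\[
\|a_k\|_2^2=\frac{12\,k!}{(k+5)!},\qquad
\|b_k\|_2^2=\|a_{k+1}\|_2^2-\frac k{k+5}\|a_k\|_2^2
=\frac{5\|a_k\|_2^2}{(k+5)(k+6)} .
\]
The binomial series gives, on $S^7$,
\[
f_r=\sum_{k\ge0}\binom{k+2}2r^k
\Big[\Big(1-\frac{k+3}{k+6}r^2\Big)a_k-rb_k\Big].
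\]
Therefore $\int\overline{f_r}P^{-1}f_r$ equals
\[
\sum_{k\ge0}\frac{r^{2k}}{2(k+3)(k+4)(k+5)}
\Big[(k+2)\Big(1-\frac{k+3}{k+6}r^2\Big)^2+\frac{3(k+1)r^2}{(k+5)(k+6)}\Big].
\]
The constant term is $\frac1{60}$. The coefficient of $r^2$ is
$-\frac{19}{1200}+\frac1{80}=-\frac1{300}$. For $l\ge2$, the coefficient of $r^{2l}$,
multiplied by $2(l+3)(l+4)(l+5)$, is
\[
(l+2)-2(l+1)+\frac{3l+l(l+1)(l+5)}{(l+2)(l+4)}=0 .
\]
So $\int\overline{f_r}P^{-1}f_r=(5-r^2)/300$. Under rotations of $\zeta_2$, which
commute with $P$, the functions $f_r$ and $\overline{f_r}$ have weights $2$ and
$-2$. Hence the integral for $\re f_r$ is half of this value. Lemma \ref{series} is
proved.

\begin{thebibliography}{99}

\bibitem{ACMY} C. Afeltra, J.-H. Cheng, A. Malchiodi and P. Yang, {\it On the
variation of the Einstein--Hilbert action in pseudohermitian geometry},
arXiv:2306.07523.

\bibitem{AP} C. Afeltra and A. Pinamonti, {\it A CR structure with blowing up
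solutions to the CR Yamabe problem}, arXiv:2501.08782.

\bibitem{ACM} K. Akutagawa, G. Carron and R. Mazzeo, {\it The Yamabe problem on
Dirichlet spaces}, arXiv:1306.4373.

\bibitem{BE} G. Bianchi and H. Egnell, {\it A note on the Sobolev inequality},
J. Funct. Anal. {\bf 100} (1991), 18--24.

\bibitem{Bl} D. E. Blair, {\it Riemannian geometry of contact and symplectic
manifolds}, Progr. Math. {\bf 203}, Birkh\"auser, Boston, 2002.

\bibitem{Br} S. Brendle, {\it Blow-up phenomena for the Yamabe equation},
J. Amer. Math. Soc. {\bf 21} (2008), 951--979.

\bibitem{CMY} J.-H. Cheng, A. Malchiodi and P. Yang, {\it On the Sobolev quotient of
three-dimensional CR manifolds}, arXiv:1904.04665.

\bibitem{Fo} G. B. Folland, {\it The tangential Cauchy--Riemann complex on spheres},
Trans. Amer. Math. Soc. {\bf 171} (1972), 83--133.

\bibitem{FL} R. L. Frank and E. H. Lieb, {\it Sharp constants in several
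inequalities on the Heisenberg group}, Ann. of Math. {\bf 176} (2012), 349--381.

\bibitem{JL1} D. Jerison and J. M. Lee, {\it The Yamabe problem on CR manifolds},
J. Differential Geom. {\bf 25} (1987), 167--197.

\bibitem{JL2} D. Jerison and J. M. Lee, {\it Extremals for the Sobolev inequality on
the Heisenberg group and the CR Yamabe problem}, J. Amer. Math. Soc. {\bf 1} (1988),
1--13.

\bibitem{JL3} D. Jerison and J. M. Lee, {\it Intrinsic CR normal coordinates and the
CR Yamabe problem}, J. Differential Geom. {\bf 29} (1989), 303--343.

\bibitem{Lo} A. Loiudice, {\it Improved Sobolev inequalities on the Heisenberg
group}, Nonlinear Anal. {\bf 62} (2005), 953--962.

\bibitem{T} S. Tanno, {\it Variational problems on contact Riemannian manifolds},
Trans. Amer. Math. Soc. {\bf 314} (1989), 349--379.

\bibitem{WW2} W. Wang and F. Wu, {\it On the existence of the Yamabe problem on
contact Riemannian manifolds}, Balkan J. Geom. Appl. {\bf 22} (2017), no. 2.

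\bibitem{WW} F. Wu and W. Wang, {\it On the Yamabe problem on contact Riemannian
manifolds}, arXiv:1501.06784. (All references are to the arXiv text.)

\bibitem{Z} W. Ziller, {\it Homogeneous Einstein metrics on spheres and projective
spaces}, Math. Ann. {\bf 259} (1982), 351--358.

\end{thebibliography}
\end{document}
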